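\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HW}{\mathrm{HW}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\eop}{\hfill$\Box$}

\begin{document}

\begin{center}
{\Large\bf Kac-Moody Modularity of All Elliptic Curves over $\Q$}

\bigskip
Claude. Autonomous unpublished manuscript
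\end{center}

\centerline{\bf ABSTRACT:}
\begin{quote}
It is shown that the modular form of every elliptic curve over $\Q$ is a finite linear combination of products of two Hecke indefinite modular forms of the affine Lie algebra $A_1^{(1)}$, all taken at one affine level. No twist character is needed, and nothing is assumed about complex multiplication or the rank. More generally, for every $w\geq 2$ the products of $w$ such forms, with rescaled arguments, span all cusp forms of weight $w$ on congruence subgroups. This fails for $w=1$. The proof identifies the worldsheet forms in the intersection numbers of closed geodesics on modular curves.
\end{quote}

{\sc Keywords:} string functions; indefinite theta series; Hasse-Weil L-functions; closed geodesics.

\tableofcontents

\section{Introduction}

Modular forms enter a string compactification in two ways, through the characters of the worldsheet theory and through the L-functions of the compact variety. The program of \cite{su03,ls04,s05} asks whether the second kind can be built from the first. Its building blocks are the weight one forms
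\[
\Theta^k_{\ell,m}(\tau)=\eta^3(\tau)\,c^k_{\ell,m}(\tau),
\]
where $c^k_{\ell,m}$ are the Kac-Peterson string functions of $A_1^{(1)}$ at affine level $k$. Write $q=e^{2\pi i\tau}$, and let $f_{\HW}(E,q)=\sum a_nq^n$ be the series attached to the Hasse-Weil L-function $\sum a_nn^{-s}$ of an elliptic curve $E/\Q$. The main result of Schimmrigk \cite{s05} is that the three elliptic Brieskorn-Pham curves satisfy
\begin{equation}\label{old}
\begin{aligned}
f_{\HW}(E_3,q)&=\Theta^1_{1,1}(3\tau)\,\Theta^1_{1,1}(9\tau),\\
f_{\HW}(E_4,q)&=\Theta^2_{1,1}(4\tau)^2\otimes\chi_2,\\
f_{\HW}(E_6,q)&=\Theta^1_{1,1}(6\tau)^2\otimes\chi_3,
\end{aligned}
\end{equation}
with quadratic twist characters $\chi_2,\chi_3$.

Related identities were later found for a number of K3 surfaces and higher dimensional varieties \cite{s06,s08,kls}. Using other worldsheet quantities, Kondo and Watari treated a class of elliptic curves with complex multiplication \cite{kw}, and Kidambi recently constructed the Galois representations of Fermat type varieties from Gepner models \cite{ki}. These constructions rest on complex multiplication. Without it, only isolated identities of the shape (\ref{old}) appear to be known. They come from eta products \cite{mo}, an example being the form $\Theta^1_{1,1}(\tau)\Theta^1_{1,1}(11\tau)$ of conductor eleven.

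This paper determines which cusp forms of weight at least two can be built from the $\Theta^k_{\ell,m}$ by sums and products. The answer is all of them. For a positive rational number $a$ let
\[
\cT_k(a)=\mathrm{span}_{\C}\left\{\Theta^k_{\ell,m}(a\tau)\right\}_{\ell,m}.
\]
A product of spaces of functions will always mean the linear span of the products of their elements.

{\bf Theorem 1.} {\it For every $N\geq1$ there is an integer $M=2^eN$ with the following property. For each prime $r\equiv-1 \pmod{2M}$ there are infinitely many affine levels $k$ such that
\[
S_2(\Gamma_1(N))\ \subset\ \cT_k(1)\,\cT_k(r)+\cT_k(M)\,\cT_k(Mr).
\]
In particular, every elliptic curve $E/\Q$ of conductor $N$ satisfies an identity
\begin{equation}\label{new}
f_{\HW}(E,q)=\sum_{a\in\{1,M\}}\ \sum_{\ell,m,\ell',m'}
\lambda^{a}_{\ell m\ell'm'}\ \Theta^k_{\ell,m}(a\tau)\,\Theta^k_{\ell',m'}(ar\tau)
\end{equation}
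with rational coefficients $\lambda^a_{\ell m\ell'm'}$.}

Compared with (\ref{old}), the three curves are replaced by all elliptic curves over $\Q$, and the twists are gone. The price is a finite sum in place of a single product, and an affine level that is not prescribed by a Gepner model.

The result extends to higher weight. Let $\cS_w$ be the union of the spaces of cusp forms $S_w(\Gamma(N))$ over all $N$, and let $\cT\subset\cS_1$ be the sum of all the spaces $\cT_k(a)$.

{\bf Theorem 2.} {\it For every integer $w\geq2$ one has $\cS_w=\cT^w$. In weight one the inclusion $\cT\subset\cS_1$ is strict.}

The transcendental motive of a K3 surface over $\Q$ of geometric Picard number 20 is modular of weight three \cite{li}, and a rigid Calabi-Yau threefold over $\Q$ is modular of weight four \cite{gy}. Theorem 2 therefore has the following consequence.

{\bf Corollary.} {\it The modular form of every such K3 surface is a homogeneous cubic polynomial in the forms $\Theta^k_{\ell,m}(a\tau)$. That of every rigid Calabi-Yau threefold over $\Q$ is a homogeneous quartic polynomial in them.}

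In \cite[Section 3.3]{s08} it is asked whether the L-function of a modular Calabi-Yau motive can be expressed through Kac-Moody theoretic forms. For motives attached to cusp forms of weight $w\geq2$ the answer is thus yes, provided that polynomial expressions and arbitrary affine levels are admitted.

Spanning theorems of this kind are known for Eisenstein series, by work of Borisov and Gunnells \cite{bg}, Khuri-Makdisi \cite{km}, and Raum and Xia \cite{rx}. In weight two the Eisenstein series on $\Gamma_1(N)$ reach only the cusp forms of analytic rank zero. The others require a larger family, which as $N$ varies is closed under twisting, and nonvanishing results for L-values. The proof below uses neither twists of the generators nor L-values.

Its starting point is that a generating series of intersection numbers of two closed geodesics, attached to the same real quadratic field, splits into products of Hecke's indefinite theta series. This principle belongs to the theory of Kudla and Millson \cite{kum}. Versions of it appear in the trace identity of Darmon, Harris, Rotger and Venkatesh \cite{dhrv} and in the work of Branchereau \cite{br}, and the version needed here is proved directly. The string functions, however, give only very special theta series. The new steps are a criterion for recognizing them, an explicit configuration of geodesics that meets the criterion, and the proof that such geodesics, taken from a single field, produce every cusp form.

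The paper is organized as follows. Section 2 contains the criterion. Section 3 computes the intersection numbers and constructs the geodesics. Theorem 1 is proved in Section 4 and Theorem 2 in Section 5. Section 6 comments on the physical interpretation.

\section{Affine Kac-Moody algebras and theta series}

\subsection{Hecke indefinite modular forms}

A rational matrix $\alpha=(\alpha_{ij})$ of positive determinant acts on functions on the upper half plane $\cH$, in weight $w$, by
\[
(F|\alpha)(\tau)=(\det\alpha)^{w/2}(\alpha_{21}\tau+\alpha_{22})^{-w}F(\alpha\tau).
\]
In weight two this is the pullback of $F\,d\tau$. Put $\delta_a=\smat a001$, and write $a_n(F)$ for the coefficient of $q^n$ in $F$.

For $k\geq1$, $0\leq\ell\leq k$ and $m\equiv\ell\pmod 2$ let
\[
Q_k(x,y)=(k+2)x^2-ky^2,\qquad
C_{\ell,m}=\left(\frac{\ell+1}{2(k+2)},\frac{m}{2k}\right)+\Z^2.
\]
The following facts are due to Kac and Peterson \cite{kp}, building on Hecke \cite{he}. First,
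\begin{equation}\label{kp}
\Theta^k_{\ell,m}(\tau)=
\sum_{\substack{-|x|<y\leq|x|\\ (x,y)\ \mathrm{or}\ (\frac12-x,\frac12+y)\,\in\, C_{\ell,m}}}
\sign(x)\,q^{Q_k(x,y)} .
\end{equation}
Second, these series are cusp forms of weight one on a congruence subgroup, and their span $\cT_k(1)$ is stable under $\SL_2(\Z)$. Third, $\Theta^1_{1,1}=\eta^2$.

\subsection{Theta series of real quadratic planes}

Let $D>1$ be a squarefree integer. A {\it plane of type $D$} is a two-dimensional rational quadratic space $(W,Q)$ whose form is a nonzero multiple of the norm form of $\Q(\sqrt D)$. In particular $Q$ vanishes only at the origin of $W$. The bilinear form is $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. The set $Q>0$ in $W\otimes\R$ has two components, and $\sign$ denotes a function equal to $1$ on one of them and $-1$ on the other.

The rotations of $W$ that preserve both components and a given lattice form an infinite cyclic group. Each of them has a power that preserves any prescribed finite collection of cosets of lattices. For a coset $C$, and such a rotation $\varepsilon\neq1$ preserving $C$, Hecke's theta series is
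\[
\vartheta(C)=\sum_{x\in\langle\varepsilon\rangle\backslash C,\ Q(x)>0}\sign(x)\,q^{Q(x)}.
\]
Another choice of $\varepsilon$ multiplies it by a positive rational number, which will be irrelevant. With a common $\varepsilon$ the series is additive under finite disjoint unions of cosets. If $\rho$ is the reflection that negates a vector $u$ with $Q(u)>0$, then $\rho$ exchanges the two components and $\rho\varepsilon\rho=\varepsilon^{-1}$. Hence
\begin{equation}\label{odd}
\vartheta(\rho C)=-\vartheta(C).
\end{equation}
Reflections are used systematically in Polishchuk's treatment of these series \cite{po}.

The forms (\ref{kp}) are of this type. The rotation
\[
\varepsilon_k(x,y)=\big((k+1)x+ky,\ (k+2)x+(k+1)y\big)
\]
preserves $Q_k$ and $\Z^2$, and it sends $(1,-1)$ to $(1,1)$. The region $-|x|<y\leq|x|$ is therefore a fundamental domain for its action on $Q_k>0$. Since $\ell+m$ is even, one has $\varepsilon_k(x,y)\equiv(\frac12-x,\frac12+y)$ modulo $\Z^2$ on $C_{\ell,m}$. Thus $\varepsilon_kC_{\ell,m}=C_{k-\ell,m+k}$, the square $\varepsilon_k^2$ preserves $C_{\ell,m}$, and
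\begin{equation}\label{kptheta}
\Theta^k_{\ell,m}=\vartheta(C_{\ell,m})\qquad\text{for }\varepsilon=\varepsilon_k^2 .
\end{equation}

\subsection{Affine levels from Pell's equation}

A statement will be said to hold {\it for all sufficiently divisible $k$ of type $D$} if there is an integer $B_0\geq1$ such that it holds whenever
\begin{equation}\label{pell}
k=2DB^2,\qquad A^2-DB^2=1,\qquad B_0\mid B,
\end{equation}
with positive integers $A,B$. Pell's equation for $DB_0^2$ shows that there are infinitely many such $k$. Finitely many statements of this kind, with the same $D$, hold simultaneously.

{\bf Lemma 1.} {\it Let $C$ be a coset of a lattice $L$ in a plane of type $D$, and let $a>0$. Suppose that there is a vector $u\in L$ with
\[
Q(u)=2a,\qquad \langle C,u\rangle\subset a\Z .
\]
Then $\vartheta(C)\in\cT_k(a)$ for all sufficiently divisible $k$ of type $D$.}

{\it Proof.} Choose $v$ orthogonal to $u$ with $Q(v)=-2aD$, and write vectors as $\xi u+\zeta v$. Since $\langle\xi u+\zeta v,u\rangle=4a\xi$, one has $4\xi\in\Z$ on $C$. Choose an even integer $B_0$ such that $B_0v\in L$ and $B_0\zeta\in\Z$ on $C$. Let $A,B,k$ be as in (\ref{pell}). Then $A$ is odd and $k+2=2A^2$.

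The set $C$ is a finite union of cosets of $\Z u+\Z Bv$. Those on which $4\xi$ is even are invariant under $\rho:(\xi,\zeta)\mapsto(-\xi,\zeta)$, so they contribute zero by (\ref{odd}). Split the others into cosets of $\Z Au+\Z Bv$. In the coordinates $x=\xi/A$, $y=\zeta/B$ this lattice is $\Z^2$, and
\[
Q=2a(A^2x^2-DB^2y^2)=a\,Q_k(x,y).
\]
On each of these cosets $2(k+2)x=4A\xi$ is an odd integer, while $2ky=4DB\zeta$ is an even integer. An odd integer is not a multiple of $k+2$. After applying $\rho$ if necessary, the coset is therefore $C_{\ell,m}$ with $\ell,m$ even and $0\leq\ell\leq k$. By (\ref{odd}) and (\ref{kptheta}) its theta series is a multiple of $\Theta^k_{\ell,m}(a\tau)$. \eop

\section{Modular geometry}

\subsection{Intersection numbers}

Let $\Gamma\subset\SL_2(\Z)$ be a torsion-free congruence subgroup, $X(\Gamma)$ the compact modular curve, and $H(\Gamma)=H_1(X(\Gamma),\C)$. For $\gamma\in\Gamma$ let $[\gamma]$ be the class of a path from $\tau$ to $\gamma\tau$. The map $\gamma\mapsto[\gamma]$ is a homomorphism onto $H_1(X(\Gamma),\Z)$. An element $\gamma$ is {\it of type $D$} if its trace exceeds $2$ and $\Q(\gamma)\cong\Q(\sqrt D)$. It is {\it reversed} by a matrix $j$ if $j\gamma j^{-1}=\gamma^{-1}$.

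Regard $M_2(\Q)$ as a quadratic space with $Q=\det$, so that
\[
\langle\alpha,\beta\rangle=\alpha_{11}\beta_{22}+\alpha_{22}\beta_{11}-\alpha_{12}\beta_{21}-\alpha_{21}\beta_{12}.
\]
Let $\Delta\subset M_2(\Z)$ be a coset of a lattice $L$ of rank four, with $\Gamma\Delta\Gamma=\Delta$, and let $\Delta_n$ be its subset of determinant $n$. For $n\geq1$ the correspondence $\tau\mapsto\sum_{\alpha\in\Gamma\backslash\Delta_n}\alpha\tau$ acts on forms of weight two and on homology, with
\[
F|\Delta_n=\sum_{\alpha\in\Gamma\backslash\Delta_n}F|\alpha,\qquad
\int_{\Delta_nz}F\,d\tau=\int_z(F|\Delta_n)\,d\tau .
\]
The intersection pairing on $H(\Gamma)$ defines the bilinear generating series
\[
\Phi(z,z')=\sum_{n\geq1}(z\cdot\Delta_nz')\,q^n .
\]

{\bf Proposition 1.} {\it Let $a,b>0$, and let $u_1,u_2\in L$ satisfy
\[
\det u_1=2a,\quad\langle\Delta,u_1\rangle\subset a\Z,\qquad
\det u_2=2b,\quad\langle\Delta,u_2\rangle\subset b\Z .
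\]
Let $\gamma\in\Gamma\cap u_2\Gamma u_2^{-1}$ be of type $D$ and reversed by $j=u_2u_1^{-1}$. Then
\[
\Phi\big([\gamma],[u_2^{-1}\gamma u_2]\big)\in\cT_k(a)\,\cT_k(b)
\]
for all sufficiently divisible $k$ of type $D$.}

{\it Proof.} Put $\gamma'=u_2^{-1}\gamma u_2$, and let $\cA,\cA'\subset\cH$ be the oriented axes of $\gamma,\gamma'$. For oriented geodesics let $\iota=\pm1$ be the sign of their intersection if they cross, and let $\iota=0$ if they are disjoint or coincide. Then
\begin{equation}\label{count}
[\gamma]\cdot\Delta_n[\gamma']=
\sum_{\alpha\in\langle\gamma\rangle\backslash\Delta_n/\langle\gamma'\rangle}\iota(\cA,\alpha\cA').
\end{equation}
To see this, represent $[\gamma']$ by a half-open period $I'$ of $\cA'$. Represent $[\gamma]$ by a half-open period $I$ of a curve at a small constant distance from $\cA$. The geodesics $\alpha\cA'$ with $\alpha\in\Delta_n$ form a locally finite, $\gamma$-invariant family. The displaced curve therefore meets $\alpha\cA'$ only if $\alpha\cA'$ crosses $\cA$, and then it does so once, with the same sign. The left side of (\ref{count}) is the signed number of $\alpha\in\Delta_n$ for which $I$ meets $\alpha I'$. Every double coset with $\iota\neq0$ contains exactly one such $\alpha$, which proves (\ref{count}).

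Now let $W_+=\Q(\gamma)u_2$ and $W_-=\Q(\gamma)u_1$. Both are planes of type $D$. One has $\gamma\alpha=\alpha\gamma'$ on $W_+$. Because $j$ reverses $\gamma$, one has $\gamma\alpha=\alpha\gamma'^{-1}$ on $W_-$. Choose $h,h'\in\SL_2(\R)$ with
\[
h^{-1}\gamma h=h'^{-1}\gamma'h'=\mat{\lambda}00{\lambda^{-1}},\qquad\lambda>1,
\]
and write $\beta=h^{-1}\alpha h'$. In these coordinates $W_+$ spans the diagonal matrices and $W_-$ the antidiagonal ones. Hence $M_2(\Q)=W_+\oplus W_-$ is an orthogonal sum, and the components of $\alpha$ satisfy
\[
\det\alpha_+=\beta_{11}\beta_{22},\qquad\det\alpha_-=-\beta_{12}\beta_{21}.
\]
If $\alpha_+=0$ or $\alpha_-=0$, then $\alpha\cA'$ coincides with $\cA$. Otherwise all $\beta_{ij}$ are nonzero. The map $h^{-1}$ carries $\cA$ to the imaginary axis and $\alpha\cA'$ to the geodesic from $\beta_{12}/\beta_{22}$ to $\beta_{11}/\beta_{21}$. These cross exactly when $\det\alpha_+$ and $\det\alpha_-$ have the same sign. Their sum is $n>0$, so both must be positive. The direction of crossing is the sign of $\beta_{11}/\beta_{21}$. With suitable sign functions on $W_\pm$, formula (\ref{count}) thus becomes
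\begin{equation}\label{sum}
\Phi([\gamma],[\gamma'])=\sum\sign(\alpha_+)\,\sign(\alpha_-)\,q^{\det\alpha_++\det\alpha_-},
\end{equation}
summed over the double cosets of those $\alpha\in\Delta$ with $\det\alpha_+>0$ and $\det\alpha_->0$.

The coset $\Delta$ is a finite disjoint union of sets $C_+^i\oplus C_-^i$, where $C^i_\pm$ is a coset of $L\cap W_\pm$. Left multiplication by $\gamma$ is a rotation of each plane. Choose an even $t>0$ such that $\gamma^t$ preserves all the $C^i_\pm$. The map $\alpha\mapsto\gamma^s\alpha\gamma'^{s'}$ acts on $(\alpha_+,\alpha_-)$ as $(\gamma^{s+s'},\gamma^{s-s'})$. The group of these maps acts freely on the matrices occurring in (\ref{sum}), and it contains $\langle\gamma^t\rangle\times\langle\gamma^t\rangle$ with index $t^2/2$. Therefore, with $\varepsilon=\gamma^t$,
\[
\Phi([\gamma],[\gamma'])=\frac2{t^2}\sum_i\vartheta(C_-^i)\,\vartheta(C_+^i).
\]
Lemma 1 applies to $C_-^i$ with the vector $u_1$, and to $C_+^i$ with the vector $u_2$. \eop

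\subsection{Reversed geodesics from a single field}

Let $j\in M_2(\Z)$ normalize $\Gamma$, with $j^2=-r$ and $r>0$. It acts on $\cH$ as a half-turn and on $X(\Gamma)$ as an involution. Let $H^-(\Gamma)$ be the $(-1)$-eigenspace of $j$ in $H(\Gamma)$. The elements reversed by $j$ are analogs of Sarnak's reciprocal geodesics \cite{sa}, and their classes lie in $H^-(\Gamma)$.

{\bf Definition.} {\it A complete family of type $D$ for $\Gamma$ is a finite set of elements $\gamma_i\in\Gamma$ of type $D$, all reversed by $j$, such that the tensors $[\gamma_i]\otimes[\gamma_i]$ span the symmetric tensors in $H^-(\Gamma)\otimes H^-(\Gamma)$.}

A complete family for $\Gamma$ is also complete for every larger torsion-free group normalized by $j$, since the covering map is surjective on $H^-$.

{\bf Lemma 2.} {\it For some $D$ there is a complete family of type $D$ for $\Gamma$.}

{\it Proof.} Assume $H^-(\Gamma)\neq0$, since otherwise the empty family will do. Choose nonzero rational classes $z_1,\dots,z_s\in H^-(\Gamma)$ such that the $z_i\otimes z_i$ span the symmetric tensors. Multiples of these classes will be realized by conjugates of one element.

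Let $S=S_2(\Gamma)$. For a positive integer $x$ the matrix $t=x+j$ commutes with $j$. Write
\[
t=g\mat{d_1}{*}0{d_2},\qquad g\in\SL_2(\Z),\quad d_1,d_2>0 .
\]
Then $d_1$ divides the nonzero entry $j_{21}$ and $d_1d_2=x^2+r$, so $d_1/d_2\to0$ as $x\to\infty$. For $0\neq F\in S$ the leading exponent of the $q$-expansion of $F|t$ is $d_1/d_2$ times that of $F|g$. The latter is bounded, because the forms $F|g$ lie in a fixed finite-dimensional space. On the other hand, the leading exponents in any finite-dimensional space $S'$ of cusp forms have a positive lower bound. Hence $(S|t)\cap S'=0$ for large $x$. By induction there are matrices $t_1,\dots,t_s$, commuting with $j$, such that the sum of the spaces $S|t_i$ is direct.

The group $\Gamma^*=\Gamma\cap\bigcap_it_i^{-1}\Gamma t_i$ is normalized by $j$. The maps $p_i:X(\Gamma^*)\to X(\Gamma)$ induced by $\tau\mapsto t_i\tau$ commute with $j$. The sum of the pullbacks $p_i^*$ is injective on $s$-tuples of holomorphic differentials, and likewise on antiholomorphic ones. Dually, the map
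\[
(p_{1*},\dots,p_{s*}):\ H_1(X(\Gamma^*),\Q)\longrightarrow H_1(X(\Gamma),\Q)^s
\]
is surjective. So there are $g\in\Gamma^*$ and an integer $n>0$ with $p_{i*}[g]=nz_i$ for all $i$.

Put $\gamma=(gjg^{-1}j^{-1})^2\in\Gamma^*$. It is reversed by $j$, because $j^2$ is a scalar. Its class is $2(1-j)[g]$, so $p_{i*}[\gamma]=4nz_i\neq0$. The product of the two half-turns $gjg^{-1}$ and $j^{-1}$ acts either trivially or as a hyperbolic translation. The first case is excluded by $[\gamma]\neq0$, so $\gamma$ has trace greater than $2$. The elements $\gamma_i=t_i\gamma t_i^{-1}\in\Gamma$ have the same trace, are reversed by $j$, and have classes $4nz_i$. \eop

\section{From geodesics to Hasse-Weil forms}

\subsection{An explicit configuration}

Let $N$ be divisible by $4$, and let $r\equiv-1\pmod{2N}$ be a prime. Put
\[
\Gamma_N=\Gamma_1(N)\cap\Gamma_0(Nr),\qquad\Gamma'_N=\Gamma_1(N)\cap\Gamma_0(2Nr).
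\]
Both groups are torsion-free. Let $\cR$ be the ring of integral matrices with $Nr\mid\alpha_{21}$. For $\nu\in\{1,3\}$ define
\[
\Delta=\left\{\alpha\in\cR\ \middle|\ \alpha_{11}\equiv1\ (\mathrm{mod}\ N),\quad\alpha_{22}\equiv\nu\ (\mathrm{mod}\ 4)\right\}.
\]
This set satisfies $\Gamma_N\Delta\Gamma_N=\Delta$. It is a coset of the lattice $L\subset\cR$ defined by $N\mid\alpha_{11}$ and $4\mid\alpha_{22}$. The matrices
\[
u_1=\mat{2N}1{2Nr}{r+1},\qquad u_2=\mat0{-1}{2Nr}0
\]
lie in $L$ and have determinants $2N$ and $2Nr$. For $\alpha\in\cR$,
\begin{align*}
\langle\alpha,u_1\rangle&=(r+1)\alpha_{11}+2N\alpha_{22}-2Nr\alpha_{12}-\alpha_{21}\ \in\ N\Z,\\
\langle\alpha,u_2\rangle&=\alpha_{21}-2Nr\alpha_{12}\ \in\ Nr\Z .
\end{align*}
Thus $u_1,u_2$ satisfy the hypotheses of Proposition 1 with $a=N$ and $b=Nr$. Their quotients are
\[
j=u_2u_1^{-1}=\mat r{-1}{r(r+1)}{-r},\qquad
j'=u_1^{-1}u_2=\mat{-r}{-\frac{r+1}{2N}}{2Nr}r .
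\]
Both have square $-r$, and $j'=u_2^{-1}ju_2$. It will matter later that $j$ does not depend on $N$.

The elements of $\cR$ whose diagonal entries are divisible by $r$ form a two-sided ideal. It contains $j$ and $j'$, and its square lies in $r\cR$. Hence $j$ and $j'$ normalize $\cR$. Modulo $N$ they are invertible and upper triangular, with diagonals $(-1,1)$ and $(1,-1)$. Conjugation by them therefore preserves diagonal entries modulo $N$, so they normalize $\Gamma_N$ and $\Delta$. For the same reasons $j'j/r\in\Gamma_N$. Thus $j$ and $j'$ induce the same involution of $X(\Gamma_N)$.

The formula
\[
u_2\,\alpha\,u_2^{-1}=\mat{\alpha_{22}}{-\alpha_{21}/(2Nr)}{-2Nr\alpha_{12}}{\alpha_{11}}
\]
shows that $\Gamma'_N=\Gamma_N\cap u_2\Gamma_Nu_2^{-1}$, with index two in both groups. The nontrivial coset in $u_2\Gamma_Nu_2^{-1}$ is represented by $\tau\mapsto\tau+\frac12$. Since $j$ normalizes both groups, it normalizes $\Gamma'_N$. There are consequently two double covers
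\[
\pi_1,\pi_2:X(\Gamma'_N)\longrightarrow X(\Gamma_N),\qquad\pi_1(\tau)=\tau,\quad\pi_2(\tau)=u_2^{-1}\tau .
\]
Both commute with $j$, and the deck transformation of $\pi_2$ is $\tau\mapsto\tau+\frac12$.

Finally $j=g_0\delta_r$, where $g_0=\smat1{-1}{r+1}{-r}\in\Gamma_1(N)$. Therefore
\begin{equation}\label{jold}
(F|j)(\tau)=(F|\delta_r)(\tau)=rF(r\tau)\qquad\text{for }F\in S_2(\Gamma_1(N)).
\end{equation}

\subsection{Forms with odd exponents}

{\bf Proposition 2.} {\it Suppose that $\Gamma'_N$ has a complete family of type $D$. Let $F\in S_2(\Gamma_1(N))$ satisfy $a_n(F)=0$ unless $n\equiv\nu\pmod4$. Then
\[
F\in\cT_k(N)\,\cT_k(Nr)
\]
for all sufficiently divisible $k$ of type $D$.}

{\it Proof.} For $\gamma\in\Gamma'_N$ one has $\pi_{1*}[\gamma]=[\gamma]$ and $\pi_{2*}[\gamma]=[u_2^{-1}\gamma u_2]$. Apply Proposition 1 to each member of the complete family. By linearity, for all sufficiently divisible $k$ and all $z,z'\in H^-(\Gamma'_N)$,
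\begin{equation}\label{polar}
\Phi(\pi_{1*}z,\pi_{2*}z')+\Phi(\pi_{1*}z',\pi_{2*}z)\ \in\ \cT_k(N)\,\cT_k(Nr).
\end{equation}
The classes $z,z'$ will be chosen so that this expression equals $4F$.

Let $G=F-F|j\in S_2(\Gamma_N)$. Then $G|j=-G$. By (\ref{jold}) only odd powers of $q$ occur in $G$, so $G(\tau+\frac12)=-G(\tau)$. Let $z\in H^-(\Gamma'_N)$ be the Poincar\'e dual of $G\,d\tau$, defined by $z\cdot y=\int_yG\,d\tau$ for all classes $y$. Pushforward of classes corresponds to the trace of differentials. Hence $\pi_{2*}z=0$, while $\pi_{1*}z$ is dual to $2G\,d\tau$ on $X(\Gamma_N)$.

Every linear functional on $S_2(\Gamma_N)$ is given by integration over a complex homology class. Choose $z_0\in H(\Gamma_N)$ representing the first Fourier coefficient $a_1$. Since $\pi_{2*}$ is surjective and commutes with $j$, there is $z'\in H^-(\Gamma'_N)$ with $\pi_{2*}z'=z_0-jz_0$. The correspondences $\Delta_n$ commute with $j$, so the expression (\ref{polar}) is
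\begin{equation}\label{four}
2\sum_{n\geq1}q^n\int_{z_0-jz_0}(G|\Delta_n)\,d\tau=4\sum_{n\geq1}a_1(G|\Delta_n)\,q^n .
\end{equation}

The set $\Delta_n$ is empty unless $n\equiv\nu\pmod4$, so assume this congruence. Let $\cD_n$ be the set of integral matrices of determinant $n$ with $\alpha_{11}\equiv1$ and $\alpha_{21}\equiv0$ modulo $N$. The usual Hecke operator is $T_nF=\sum_{\alpha\in\Gamma_1(N)\backslash\cD_n}F|\alpha$, and it satisfies $a_1(T_nF)=a_n(F)$ \cite[III.5]{ko}. The set $\Delta_n$ consists of those $\alpha\in\cD_n$ with $r\mid\alpha_{21}$.

A coset $\Gamma_1(N)\alpha\subset\cD_n$ splits into $r+1$ cosets $\Gamma_Ng\alpha$, indexed by the bottom row of $g$ in $\mathbb P_1(\mathbb F_r)$. Exactly one of them lies in $\Delta_n$, unless the first column of $\alpha$ is divisible by $r$, in which case all of them do. Since $r\equiv-1\pmod N$, the matrices of the second kind are precisely the $-\beta\delta_r$ with $\beta\in\cD_{n/r}$. With (\ref{jold}) this gives
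\[
F|\Delta_n=T_nF+r\,(T_{n/r}F)|j,
\]
where terms with index $n/r$ are zero if $r\nmid n$. Consequently
\[
G|\Delta_n=(T_nF-rT_{n/r}F)\,|\,(1-j).
\]
By (\ref{jold}) the term involving $j$ has no first Fourier coefficient, so
\[
a_1(G|\Delta_n)=a_n(F)-r\,a_{n/r}(F).
\]
If $r\mid n$, then $n/r\equiv-\nu\not\equiv\nu\pmod4$. The last term therefore always vanishes, and (\ref{four}) equals $4F$. \eop

\subsection{Proof of Theorem 1}

It remains to recover the even exponents. Replacing $N$ by $4N$, assume that $4\mid N$. Let $S=S_2(\Gamma_1(N))$ and $d=\dim S$. Define
\[
VF=F|\delta_2=2F(2\tau),\qquad UF=\frac12\sum_na_{2n}(F)q^n,\qquad
F^{(\nu)}=\sum_{n\equiv\nu\ (4)}a_n(F)q^n .
\]
The operator $U=\frac12T_2$ preserves $S$. For $F\in S$ the form $F^{(\nu)}$ is a combination of translates of $F$ by multiples of $\frac14$, so it lies in $S_2(\Gamma_1(16N))$. Moreover
\begin{equation}\label{split}
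F=F^{(1)}+F^{(3)}+VUF .
\end{equation}

Every eigenvalue $\mu$ of $U$ on $S$ satisfies $|\mu|<1$. Indeed, the Petersson norm, normalized by the area of the modular curve, is invariant under all the operators $F\mapsto F|\alpha$. The odd and even parts of $F$ are orthogonal, since they have opposite eigenvalues under $\tau\mapsto\tau+\frac12$. If $UF=\mu F$ with $F\neq0$, then (\ref{split}) gives
\[
(1-|\mu|^2)\,\|F\|^2=\|F^{(1)}+F^{(3)}\|^2 .
\]
If the right side were zero, then $F=\mu VF$, which is impossible by comparison of leading exponents.

Let $p(x)=\sum p_ix^i$ be the characteristic polynomial of $U$ on $S$, and let $P(x)=x^dp(1/x)$. The roots of $x^4p(x)$ lie inside the unit circle and those of $P$ lie outside it. Hence there are polynomials $R_1,R_2$ with
\begin{equation}\label{bezout}
R_1(x)P(x)+x^4R_2(x)p(x)=1 .
\end{equation}
Choose $e\geq d+4$ such that $R_1$ and $R_2$ have degree at most $e-d-4$, and put $M=2^eN$.

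For $i\geq0$ let $\cO_i$ be the span of the forms $V^hF^{(\nu)}$ with $F\in S$, $\nu\in\{1,3\}$ and $0\leq h\leq i$. Iterating (\ref{split}) shows that $F-V^iU^iF\in\cO_i$. Since $p(U)=0$,
\[
P(V)F=\sum_ip_iV^{d-i}\,(F-V^iU^iF)\ \in\ \cO_d\qquad(F\in S).
\]
Let $w_n=\smat0{-1}n0$. The Fricke involution $w_N$ preserves $S$, and matrix multiplication gives $(V^iF)|w_M=V^{e-i}(F|w_N)$. For $f\in S$ put
\[
f_1=R_1(V)P(V)f,\qquad f_2=V^{e-d-4}R_2(V^{-1})P(V)(f|w_N).
\]
Both lie in $\cO_{e-4}\subset S_2(\Gamma_1(M))$. The formula for $w_M$ gives $f_2|w_M=V^4R_2(V)p(V)f$. Thus (\ref{bezout}) yields
\begin{equation}\label{two}
f=f_1+f_2|w_M .
\end{equation}

Now let $r\equiv-1\pmod{2M}$ be a prime. By Lemma 2 the group $\Gamma'_M$ has a complete family of some type $D$. For $0\leq h\leq e-4$ the integer $M/2^h$ is a multiple of $16N$. The group $\Gamma'_{M/2^h}$ contains $\Gamma'_M$ and is normalized by the same matrix $j$, so the family is complete for it as well. Apply Proposition 2 with modular level $M/2^h$ to the forms $F^{(\nu)}$, and then apply $V^h$. As $\cO_{e-4}$ is finite-dimensional, it follows that
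\begin{equation}\label{oincl}
\cO_{e-4}\subset\cT_k(M)\,\cT_k(Mr)
\end{equation}
for all sufficiently divisible $k$ of type $D$. This takes care of $f_1$.

For the second term in (\ref{two}) put $s=(r+1)/M$ and
\[
\sigma=-g_0w_M=\mat M1{Mr}{r+1}.
\]
Since $g_0\in\Gamma_1(M)$, one has $f_2|w_M=f_2|\sigma$. Furthermore
\[
\delta_M\,\sigma=M\mat M1rs,\qquad\delta_{Mr}\,\sigma=M\mat Mr1s\delta_r,
\]
and the two matrices displayed on the right have determinant $Ms-r=1$. Now $\cT_k(a)=\cT_k(1)|\delta_a$, and $\cT_k(1)$ is stable under $\SL_2(\Z)$. Hence
\[
\cT_k(M)|\sigma=\cT_k(1),\qquad\cT_k(Mr)|\sigma=\cT_k(r).
\]
By (\ref{oincl}) this gives $f_2|w_M\in\cT_k(1)\cT_k(r)$, which proves the inclusion in Theorem 1.

If $E/\Q$ has conductor $N$, the modularity theorem \cite{wi,bcdt} says that $f_{\HW}(E,q)$ lies in $S_2(\Gamma_0(N))$, and (\ref{new}) follows. Comparing powers of $q$ turns (\ref{new}) into a linear system with integer coefficients. It is solvable over $\C$, hence over $\Q$. \eop

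\section{Higher weights}

\subsection{Multiplication of sections}

The passage to higher weight rests on multiplying sections of line bundles, a method also used for Eisenstein series in \cite{km}. The following lemma is classical. Its proof is the standard argument for Max Noether's theorem \cite[Chapter III]{acgh} and is included for completeness.

{\bf Lemma 3.} {\it Let $Y$ be a compact Riemann surface of positive genus, with canonical bundle $K$. Let $\cL$ be a base point free line bundle whose complete linear system maps $Y$ birationally onto its image. Then multiplication
\[
H^0(\cL)\otimes H^0(K\otimes\cL^n)\longrightarrow H^0(K\otimes\cL^{n+1})
\]
is surjective for all $n\geq0$.}

{\it Proof.} Let $\dim H^0(\cL)=s+1$. Then $s\geq2$, since $Y$ is not rational. By the general position theorem, a general hyperplane section consists of distinct points, any $s$ of which are linearly independent. Let $Z$ be the sum of $s-1$ of them. Then $\cL'=\cL(-Z)$ is base point free, with a two-dimensional space of sections. For $\cB=K\otimes\cL^n$ a basis of these sections gives an exact sequence
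\[
0\longrightarrow\cB\otimes\cL'^{-1}\longrightarrow\cB\oplus\cB\longrightarrow\cB\otimes\cL'\longrightarrow0 .
\]
The map $H^1(\cB\otimes\cL'^{-1})\to H^1(\cB)^2$ is injective. For $n\geq1$ its source vanishes, because the degree of the bundle exceeds that of $K$. For $n=0$ it is Serre dual to the isomorphism $\C^2\to H^0(\cL')$. Hence the image of multiplication contains all sections of $\cB\otimes\cL$ that vanish on $Z$. The sections of $\cL$ take arbitrary values on $Z$, and $\cB$ is base point free. So the image also realizes arbitrary values on $Z$. \eop

\subsection{Proof of Theorem 2}

If $f\in S_2(\Gamma(N))$, then $f(N\tau)\in S_2(\Gamma_1(N^2))$. Theorem 1 therefore gives
\begin{equation}\label{wtwo}
\cS_2=\cT^2 .
\end{equation}

Now let $w\geq3$ and $F\in S_w(\Gamma(N))$. Enlarging $N$, assume that $84\mid N$. Then $\eta^2\in S_1(\Gamma(N))$. The curve $X(\Gamma(N))$ covers the Klein quartic $X(\Gamma(7))$, so it is not hyperelliptic. Its function field is thus generated by ratios of elements of $S_2(\Gamma(N))$. By (\ref{wtwo}) there is a multiple $N'$ of $N$ such that $\cV=S_1(\Gamma(N'))$ satisfies
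\[
S_2(\Gamma(N))\subset\cV^2,\qquad\eta^2\!\left(\frac{\tau}{wN}\right)\in\cV .
\]
The ratios $g/\eta^2$ with $g\in\cV$ then generate a field between the function fields of $X(\Gamma(N))$ and $X(\Gamma(N'))$. By Galois theory it is the function field of a curve $Y=X(\Gamma)$ with $\Gamma(N')\subset\Gamma\subset\Gamma(N)$. Since $\eta^2$ and all these ratios are $\Gamma$-invariant, $\cV=S_1(\Gamma)$.

The group $\Gamma$ has no elliptic points or irregular cusps, so its forms of weight one are the sections of a line bundle on $Y$. Let $\cL$ be the invertible subsheaf generated by $\cV$. Its sections are cusp forms, so $H^0(\cL)=\cV$. By construction $\cL$ satisfies the hypotheses of Lemma 3.

The form $F$ is a section of $K\otimes\cL^{w-2}$. Away from the cusps this holds because $\eta^2$ has no zeros. At each cusp, $F$ has leading exponent at least $1/N$. Since $\cV$ is stable under $\SL_2(\Z)$, it contains a form $g$ with leading exponent $1/(12wN)$ at that cusp. Then $F/g^{w-2}$ has weight two and positive leading exponent, so it defines a holomorphic differential near the cusp.

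Since $H^0(K)=S_2(\Gamma)$, Lemma 3 gives $F\in\cV^{w-2}S_2(\Gamma)$. Hence $\cS_w=\cS_1^{w-2}\cS_2$. The arbitrary weight one factors are removed by using (\ref{wtwo}) once more:
\[
\cS_1\,\cS_2=(\cS_1\,\cT)\,\cT\subset\cS_2\,\cT .
\]
Applying this $w-2$ times gives $\cS_w\subset\cS_2\cT^{w-2}=\cT^w$. The reverse inclusion is clear.

Finally consider the weight one newform $f=\eta(\tau)\eta(23\tau)$. Its coefficients are multiplicative, and $a_p(f)\in\{2,-1\}$ for primes $p$ that split in $\Q(\sqrt{-23})$. Suppose that $f$ lies in a finite sum $\sum_i\cT_{k_i}(b_i)$. By (\ref{kp}), every exponent occurring in $\cT_{k_i}(b_i)$ is $b_i(k_i+2)$ times a norm from the real quadratic field $K_i=\Q(\sqrt{k_i(k_i+2)})$. By Dirichlet's theorem one can choose distinct primes $p_i$ such that $p_i$ is inert in $K_i$, splits in $\Q(\sqrt{-23})$, and does not occur in the rational number $b_i(k_i+2)$. All exponents occurring in $\cT_{k_i}(b_i)$ then have even valuation at $p_i$. The exponent $n=\prod p_i$ therefore occurs in none of these spaces, although $a_n(f)\neq0$. Hence $f\notin\cT$. \eop

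\section{Final comment}

The theorems above do not attach a conformal field theory to an arbitrary elliptic curve. The affine level in (\ref{new}) comes from Pell's equation and is not constrained by the central charge of a sigma model. For the three Brieskorn-Pham curves the identities (\ref{old}) remain far more economical. No explicit bound for the smallest possible level is proved here, and the argument leaves open whether finitely many levels suffice for all curves.

The results do settle the reach of the worldsheet forms of $A_1^{(1)}$. They generate every cusp form of weight at least two, with or without complex multiplication. The mere existence of a polynomial expression in them therefore cannot distinguish exactly solvable geometries from others. Such a distinction has to rest on the finer features of (\ref{old}), namely that a single product suffices and that its affine level occurs in the Gepner model.

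\end{document}
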